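\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\exc}{\widehat{\operatorname{d}}}
\newcommand{\clu}[1]{\operatorname{clust}_{w^*}(#1)}
\newcommand{\wk}[2][X]{\operatorname{wk}_{#1}(#2)}
\newcommand{\wck}[2][X]{\operatorname{wck}_{#1}(#2)}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\setsep}{;\,}

\begin{document}

\title[Weak non-compactness of sets of nuclear operators]{Weak non-compactness of sets of nuclear operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamhalter and Kalenda proved that three measures of weak non-compactness agree, and are given by an explicit formula, in the space of nuclear operators from $\ell^q(\Lambda)$ to $\ell^p(J)$ and in preduals of atomic von Neumann algebras. We give a short self-contained proof. It works directly with the definition of the nuclear norm, and its main step is an inductive choice of signs.
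\end{abstract}

\maketitle

\section{Introduction}

The failure of weak compactness of a bounded set can be quantified from inside the space, by approximating the set by weakly compact ones \cite{deblasi}, or from the bidual, by looking at its weak$^*$ closure (see, e.g., \cite{FHMZ}). The resulting quantities are in general not equivalent \cite{AT,AC}, but in a number of classical spaces they are equal. This note gives a simpler proof of one such result, due to Hamhalter and Kalenda \cite{HK}. We first fix the notation.

Let $X$ be a real or complex Banach space with closed unit ball $B_X$. All bounded sets under consideration are nonempty. Write $\exc(A,B)=\sup_{a\in A}\dist(a,B)$. For a bounded set $A\subset X$, the \emph{Hausdorff measure of non-compactness} and the \emph{De Blasi measure of weak non-compactness} are
$$\begin{aligned}
\chi(A)&=\inf\{\exc(A,F)\setsep F\subset X\mbox{ finite}\}=\inf\{\exc(A,K)\setsep K\subset X\mbox{ compact}\},\\
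\omega(A)&=\inf\{\exc(A,K)\setsep K\subset X\mbox{ weakly compact}\}.
\end{aligned}$$
The two measures defined through the bidual are
$$\wk{A}=\exc\bigl(\overline{A}^{w^*},X\bigr),\qquad
\wck{A}=\sup_{(x_n)\subset A}\dist(\clu{x_n},X),$$
where the closure and the set $\clu{x_n}$ of cluster points are taken in $(X^{**},w^*)$. We always have
\begin{equation}\label{eq:easy}
\wck{A}\le\wk{A}\le\omega(A).
\end{equation}
Indeed, cluster points lie in the closure, and $A\subset K+rB_X$ with $K$ weakly compact implies $\overline{A}^{w^*}\subset K+rB_{X^{**}}$.

The proof in \cite{HK} is a reduction to the following result of Ka\v{c}ena, Kalenda and Spurn\'y.

\begin{thma}\label{T:A} \cite[Lemma 7.2(iii)]{KKS}
If $X$ is the $\ell^1$-sum of reflexive spaces $X_\gamma$, $\gamma\in\Gamma$, then every bounded set $A\subset X$ satisfies
$$\omega(A)=\wk{A}=\wck{A}=\inf_{F\subset\Gamma\text{ finite}}\ \sup_{x\in A}\sum_{\gamma\notin F}\norm{x_\gamma}.$$
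\end{thma}

To reach Theorem~\ref{T:A}, the authors of \cite{HK} use trace duality between compact, nuclear and bounded operators, show that block diagonal nuclear operators form a $1$-complemented $\ell^1$-sum, and study how the measures behave under projections. For atomic von Neumann algebras they also prove a structure theorem. The proof below uses none of these steps, nor Theorem~\ref{T:A}. Its core is Lemma~\ref{L:signs}, which bounds the distance from a cluster point to a given $x\in X$ by means of one functional $\sum\pm f_n$, with signs depending on $x$.

Several ingredients come from earlier work. The approximation by finitely many rows and columns, the selection of disjoint blocks, and the argument for Theorem~\ref{T:N}(c) are those of \cite{HK}. Weakly compact approximation in these spaces had been studied before by Saksman and Tylli \cite{ST}. The use of H\"older's inequality in Lemma~\ref{L:trunc}(iii) appears, in dual form, in Rodr\'{\i}guez \cite[Lemma 3.5]{Rod}, who obtains qualitative results for more general tensor products by passing to an $\ell^1$-sum. Theorem~\ref{T:N}(a) is classical (see \cite{Holub} and \cite[Corollary 4.24]{Ryan}), and our proof of it incorporates the standard argument for Pitt's theorem \cite{Pitt}.

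Lemma~\ref{L:signs} quantifies the fact that weakly compact sets are $(V^*)$-sets in the sense of Pe\l czy\'nski \cite{Pel}; see \cite{LCC} for related quantities. Its statement could be deduced from Theorem~\ref{T:A}. What we contribute is its direct proof, which also avoids the lower estimate of $\operatorname{wck}$ by $\ell^1$-sequences from \cite[Lemma 5]{KPS}. Finally, the equality of the three measures is now known in preduals of all von Neumann algebras and JBW$^*$-triples \cite{HKPP}. That proof is much longer and relies on the subsequence splitting property. We do not reprove that more general result.

\section{Main results}

For $x^*\in X^*$ and $y\in Y$ let $x^*\otimes y$ be the operator $x\mapsto x^*(x)y$. The Banach space $N(X,Y)$ of \emph{nuclear operators} consists of the operators $T=\sum_k x_k^*\otimes y_k$ with $\sum_k\norm{x_k^*}\norm{y_k}<\infty$, and $\norm{T}_N$ is the infimum of these sums. For $C\subset J$ and $D\subset\Lambda$ we denote by $P_C$ and $Q_D$ the coordinate projections of $\ell^p(J)$ and $\ell^q(\Lambda)$ associated with $C$ and $D$. The exponent conjugate to $q$ is $q^*$.

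\begin{thm}\label{T:N} \cite[Theorem 2.1]{HK}
Let $p,q\in(1,\infty)$, let $J,\Lambda$ be infinite sets, and put $Z=N(\ell^q(\Lambda),\ell^p(J))$. Let $A\subset Z$ be bounded. Below, the infima are over finite sets $C\subset J$ and $D\subset\Lambda$.
\begin{itemize}
\item[(a)] For $p>q$ the space $Z$ is reflexive, so $\omega(A)=\wk[Z]{A}=\wck[Z]{A}=0$.
\item[(b)] For $p\le q$ the space $Z$ is not reflexive, and
$$\omega(A)=\wk[Z]{A}=\wck[Z]{A}=\inf_{C,D}\,\sup_{T\in A}\norm{(I-P_C)T(I-Q_D)}_N.$$
\item[(c)] For all $p$ and $q$,
$$\chi(A)\le\inf_{C,D}\,\sup_{T\in A}\norm{T-P_CTQ_D}_N\le2\chi(A).$$
\end{itemize}
\end{thm}

The second theorem concerns a von Neumann algebra $M\subset L(H)$. A projection $e\in M$ is \emph{atomic} if $eMe$ is one-dimensional, and $M$ is \emph{atomic} if its unit is a sum of such projections. The algebra acts on its predual $M_*$ by $(a\varphi b)(x)=\varphi(bxa)$. (The opposite convention just interchanges the two families below.)

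\begin{thm}\label{T:vN} \cite[Theorem 2.2]{HK}
Let $M$ be an atomic von Neumann algebra. Let each of $(p_j)_{j\in J}$ and $(q_\lambda)_{\lambda\in\Lambda}$ be an orthogonal family of atomic projections with sum $1$, and write $p_C=\sum_{j\in C}p_j$, $q_D=\sum_{\lambda\in D}q_\lambda$. Then every bounded set $A\subset M_*$ satisfies
$$\omega(A)=\wk[M_*]{A}=\wck[M_*]{A}=\inf_{C,D}\,\sup_{\varphi\in A}\norm{(1-p_C)\varphi(1-q_D)},$$
the infimum being over finite sets $C\subset J$ and $D\subset\Lambda$.
\end{thm}

Theorem~\ref{T:N} is proved in Section~\ref{s:N}. In Section~\ref{s:vN} we check that the same argument gives Theorem~\ref{T:vN}.

\section{The case of nuclear operators}\label{s:N}

We need two lemmas. The first one holds in every Banach space.

\begin{lemma}\label{L:signs}
Let $A$ be a bounded subset of a Banach space $X$ and let $c>0$. Suppose that $x_n\in A$ and $f_n\in X^*$ satisfy
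$$\abs{f_n(x_n)}\ge c\quad(n\in\mathbb N),\qquad\sum_{n=1}^\infty\abs{f_n(x)}\le\norm{x}\quad(x\in X).$$
Then $\wck{A}\ge c$.
\end{lemma}

\begin{proof}
Since $f_n\to0$ pointwise, we may pass to a subsequence of the pairs $(x_n,f_n)$ and assume that $\abs{f_n(x_k)}\le2^{-n}$ whenever $k<n$.

Fix $x\in X$ and put $y_k=x_k-x$. Any scalars $a,b$ satisfy $\max\{\abs{a+b},\abs{a-b}\}\ge\abs{b}$. Hence we can choose signs $\theta_1,\theta_2,\ldots\in\{-1,1\}$, one after another, so that
$$\Bigl|\sum_{n=1}^k\theta_nf_n(y_k)\Bigr|\ge\abs{f_k(y_k)}\qquad(k\in\mathbb N).$$
The pointwise sum $f=\sum_n\theta_nf_n$ belongs to $B_{X^*}$, and
$$\abs{f(y_k)}\ge\abs{f_k(y_k)}-\sum_{n>k}\abs{f_n(y_k)}\ge c-2^{-k}-\sum_{n\ge k}\abs{f_n(x)}.$$
The right-hand side tends to $c$. So every $z\in\clu{x_k}$ satisfies $\norm{z-x}\ge\abs{(z-x)(f)}\ge c$. As $x$ was arbitrary, $\dist(\clu{x_k},X)\ge c$.
\end{proof}

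The second lemma collects what we need about $Z$. All three properties are read off from the identity
$$P_C(x^*\otimes y)Q_D=Q_D^*x^*\otimes P_Cy,$$
which also shows that the maps $T\mapsto P_CTQ_D$ are contractions on $Z$.

\begin{lemma}\label{L:trunc}
\begin{itemize}
\item[(i)] For each $T\in Z$ we have $P_CTQ_D\to T$ in $Z$ as the finite sets $C$ and $D$ increase to $J$ and $\Lambda$.
\item[(ii)] For finite $C$ and $D$, the operators $T\mapsto P_CT$ and $T\mapsto TQ_D$ on $Z$ are weakly compact.
\item[(iii)] Let $p\le q$. If the sets $C_n\subset J$ are pairwise disjoint, and so are the sets $D_n\subset\Lambda$, then $\sum_n\norm{P_{C_n}TQ_{D_n}}_N\le\norm{T}_N$ for each $T\in Z$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) This holds for $T=x^*\otimes y$, because $Q_D^*x^*\to x^*$ and $P_Cy\to y$ in norm. Such operators span a dense subspace of $Z$, and the maps in question are contractions.

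(ii) We may assume that $C=\{j\}$ and $D=\{\lambda\}$. With the usual notation for unit vectors, $P_CT=T^*e_j^*\otimes e_j$ and $TQ_D=e_\lambda^*\otimes Te_\lambda$. Thus the two operators factor through the reflexive spaces $\ell^{q^*}(\Lambda)$ and $\ell^p(J)$, respectively.

(iii) By H\"older's inequality and $p\le q$,
$$\sum_n\norm{Q_{D_n}^*x^*}\norm{P_{C_n}y}\le\Bigl(\sum_n\norm{Q_{D_n}^*x^*}^{q^*}\Bigr)^{1/q^*}\Bigl(\sum_n\norm{P_{C_n}y}^{p}\Bigr)^{1/p}\le\norm{x^*}\norm{y}.$$
Sum this over the terms of a nuclear representation of $T$ and take the infimum over all representations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:N}]
We start with the main assertion.

\smallskip
(b) Denote the infimum by $\tau$. By \eqref{eq:easy}, the equalities follow once we show that $\omega(A)\le\tau\le\wck[Z]{A}$.

For finite $C,D$ the operator $W(T)=P_CT+(I-P_C)TQ_D$ is weakly compact by Lemma~\ref{L:trunc}(ii), and $T-W(T)=(I-P_C)T(I-Q_D)$. Approximating $A$ by the weak closure of $W(A)$, we obtain $\omega(A)\le\tau$.

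Now let $0<c<\tau$. We choose $T_n\in A$, pairwise disjoint finite sets $C_n\subset J$ and pairwise disjoint finite sets $D_n\subset\Lambda$ such that
\begin{equation}\label{eq:blocks}
\norm{P_{C_n}T_nQ_{D_n}}_N>c\qquad(n\in\mathbb N).
\end{equation}
At step $n$ put $C=\bigcup_{k<n}C_k$ and $D=\bigcup_{k<n}D_k$. As $c<\tau$, some $T_n\in A$ satisfies $\norm{(I-P_C)T_n(I-Q_D)}_N>c$. By Lemma~\ref{L:trunc}(i) there are finite sets $C',D'$ with $\norm{P_{C'}(I-P_C)T_n(I-Q_D)Q_{D'}}_N>c$. Take $C_n=C'\setminus C$ and $D_n=D'\setminus D$.

By \eqref{eq:blocks} there are $g_n\in B_{Z^*}$ such that the functionals $f_n(T)=g_n(P_{C_n}TQ_{D_n})$ satisfy $\abs{f_n(T_n)}>c$. Lemma~\ref{L:trunc}(iii) gives $\sum_n\abs{f_n(T)}\le\norm{T}_N$ for all $T\in Z$. Hence $\wck[Z]{A}\ge c$ by Lemma~\ref{L:signs}, and the equalities are proved.

For $A=B_Z$ the operators $e_\lambda^*\otimes e_j$ with $j\notin C$ and $\lambda\notin D$ show that $\tau=1$. Thus $\omega(B_Z)=1$ and $Z$ is not reflexive.

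\smallskip
(a) Give $G=B_{\ell^{q^*}(\Lambda)}\times B_{\ell^p(J)}$ the product of the weak topologies, which is compact. By the definition of the nuclear norm, $B_Z$ is the closed convex hull of $\{x^*\otimes y\setsep(x^*,y)\in G\}$. Krein's theorem \cite[V.6.4]{DS} states that the closed convex hull of a weakly compact subset of a Banach space is weakly compact. So it suffices to show that, for each $f\in Z^*$, the bilinear form $b(x^*,y)=f(x^*\otimes y)$ is continuous on $G$.

For finite $C,D$ put $b_{C,D}(x^*,y)=b(x^*-Q_D^*x^*,y-P_Cy)$. The difference
$$(b-b_{C,D})(x^*,y)=\sum_{\lambda\in D}x^*(e_\lambda)\,b(e_\lambda^*,y)+\sum_{j\in C}b(x^*-Q_D^*x^*,e_j)\,e_j^*(y)$$
is continuous on $G$, so we only need $\inf_{C,D}\norm{b_{C,D}}=0$. Suppose that this infimum exceeds some $c>0$. Then we can successively choose finitely supported pairs $(x_n^*,y_n)\in G$ with $b(x_n^*,y_n)>c$, where the $x_n^*$ have pairwise disjoint supports and so do the $y_n$. Averaging over signs gives, for every $m$,
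$$mc<\sum_{n=1}^mb(x_n^*,y_n)=2^{-m}\sum_{\theta\in\{-1,1\}^m}b\Bigl(\sum_{n=1}^m\theta_nx_n^*,\sum_{n=1}^m\theta_ny_n\Bigr)\le\norm{f}m^{1/q^*+1/p}.$$
This is impossible, since $p>q$ means that $1/q^*+1/p<1$.

\smallskip
(c) For finite $C,D$ the set $P_CAQ_D$ is bounded and lies in a finite-dimensional space, which yields the first inequality. If $F\subset Z$ is finite, $T\in A$ and $S\in F$, then
\begin{equation}\label{eq:c}
\norm{T-P_CTQ_D}_N\le2\norm{T-S}_N+\norm{S-P_CSQ_D}_N.
\end{equation}
By Lemma~\ref{L:trunc}(i) the last term can be made arbitrarily small for all $S\in F$ at once. So the infimum in (c) is at most $2\,\exc(A,F)$, and the second inequality follows.
\end{proof}

\begin{remark}
The optimality of the constant $2$ in (c) was left open in \cite{HK}. For each fixed $p$ it can be lowered to $2^{1/p^*}$. Indeed, $\norm{y-P_Cy}+\norm{P_Cy}\le2^{1/p^*}\norm{y}$, so summing over a nuclear representation gives
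$$\norm{T-P_CTQ_D}_N\le\norm{(I-P_C)T}_N+\norm{P_CT}_N\le2^{1/p^*}\norm{T}_N\qquad(T\in Z).$$
Applied to $T-S$, this improves the factor $2$ in \eqref{eq:c}.
\end{remark}

\section{Preduals of atomic von Neumann algebras}\label{s:vN}

For $\xi,\eta\in H$ define $\varphi_{\xi,\eta}\in M_*$ by $\varphi_{\xi,\eta}(x)=\langle x\xi,\eta\rangle$. The predual of any von Neumann algebra $M\subset L(H)$ is isometrically a quotient of $N(H,H)$ (see \cite[Chapter II]{Tak}). In other words, each $\varphi\in M_*$ can be written as $\sum_k\varphi_{\xi_k,\eta_k}$ with $\sum_k\norm{\xi_k}\norm{\eta_k}$ arbitrarily close to $\norm{\varphi}$.

\begin{proof}[Proof of Theorem~\ref{T:vN}]
We verify the three assertions of Lemma~\ref{L:trunc} with $M_*$, $p_C$, $q_D$ in place of $Z$, $P_C$, $Q_D$. Note that
$$p_C\,\varphi_{\xi,\eta}\,q_D=\varphi_{p_C\xi,\,q_D\eta}.$$

(i) The maps $\varphi\mapsto p_C\varphi q_D$ are contractions, and the functionals $\varphi_{\xi,\eta}$ span a dense subspace. So the assertion follows from $p_C\xi\to\xi$ and $q_D\eta\to\eta$.

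(ii) Let $e$ be an atomic projection and $\xi\in eH$ a unit vector. If $x\in Me$, then $x^*x\in eMe=\mathbb Ce$, so $x^*x=\norm{x}^2e$ and $\norm{x\xi}=\norm{x}$. Thus $Me$ is isometric to a closed subspace of $H$, hence reflexive. Taking adjoints, we see that $eM$ is reflexive too. The operators $x\mapsto xe$ and $x\mapsto ex$ on $M$ are therefore weakly compact. They are dual to $\varphi\mapsto e\varphi$ and $\varphi\mapsto\varphi e$, and an operator is weakly compact whenever its dual is (Gantmacher's theorem, \cite[VI.4.8]{DS}). Now take finite sums.

(iii) For pairwise disjoint $C_n$ and pairwise disjoint $D_n$, the Cauchy--Schwarz inequality gives $\sum_n\norm{p_{C_n}\xi}\norm{q_{D_n}\eta}\le\norm{\xi}\norm{\eta}$. Summing over representations of $\varphi$, we get $\sum_n\norm{p_{C_n}\varphi q_{D_n}}\le\norm{\varphi}$.

The proof of the equalities in Theorem~\ref{T:N}(b) used only \eqref{eq:easy}, Lemma~\ref{L:signs}, the assertions (i)--(iii), and the rules $P_{C'}(I-P_C)=P_{C'\setminus C}$ and $(I-Q_D)Q_{D'}=Q_{D'\setminus D}$. The projections $p_C$ and $q_D$ obey the same rules, so that proof applies word for word to $M_*$.
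\end{proof}

\end{document}
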